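\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\xc}{xc}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\allowdisplaybreaks

\begin{document}
\title{An Explicit Exponent for the Extension Complexity of the Matching Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every linear extended formulation of the perfect matching
polytope of $K_n$ has at least $(8/5)^{n/2-o(n)}$ inequalities, which exceeds
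$1.264^n$ for large $n$. Rothvoss's theorem gives $2^{\Omega(n)}$ with an
unspecified constant, and the smallest known formulation has size
$2^{n/2}\mathrm{poly}(n)$. Our bound also holds for approximate nonnegative
factorizations of the slack matrix. In the other direction, we construct
approximate factorizations with at most $1.331^n$ terms. Hence no argument that
tolerates small errors can prove $2^{n/2}$ optimal. The exact base remains
open. The lower bound rests on a reduction to rectangles of constant size, an
entropy inequality for such rectangles, and a lemma on odd polynomials.
\end{abstract}

\section{Introduction}

The extension complexity of a polytope is the least number of facets of a
polytope that projects onto it. Edmonds \cite{Edmonds} described the perfect
matching polytope of $K_n$ by exponentially many inequalities. Yannakakis
\cite{Yannakakis} showed that its symmetric extensions have exponential size,
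and Rothvoss \cite{Rothvoss} removed the symmetry assumption, obtaining the
lower bound $2^{\Omega(n)}$. Using Wyner's common information \cite{Wyner},
Braun and Pokutta \cite{BP} extended this bound to relaxations within a factor
$1+\rho/n$ for fixed $\rho<1$. Sinha \cite{Sinha} treated coarser relaxations,
and a recent preprint \cite{OpenAI} obtains $2^{\Omega(n)}$ for semidefinite
extensions. The best known upper bound is $2^{n/2}\mathrm{poly}(n)$. It is due
to Faenza, Fiorini, Grappe, and Tiwary \cite{FFGT} and is implicit in
\cite{KPT}; see \cite{Szusterman} for a related construction.

The extension complexity is thus $2^{\Theta(n)}$, and the problem that remains
is to find the base of the exponential. The lower bounds above for general
extensions are all stated with unspecified constants, and we know of no
explicit base in the literature. For the correlation polytope, Kaibel and
Weltge \cite{KW} obtained the base $3/2$ from the zero pattern of the slack
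matrix. This route is closed for matchings, because the support of their slack
matrix is covered by $O(n^4)$ rectangles \cite{Yannakakis,Rothvoss}.

\subsection{Our Contributions}

We prove the lower bound $(8/5)^{n/2-o(n)}$, whose exponent is more than two
thirds of the exponent in the upper bound. The base stays the same for the
$(1+\rho/n)$-relaxations, however close the constant $\rho$ is to $1$, and for
factorizations with entrywise error $o(1)$.

We also show that $2^{n/2}$ is not the right answer when a small error is
allowed. There is a matrix of nonnegative rank at most $1.331^n$ that has the
same zeros as the slack matrix and differs from it by $2^{-n^{\Omega(1)}}$ in
each entry.

We do not determine either base exactly. The base lies between $1.264$ and
$1.331$ for approximate factorizations, and between $1.264$ and $1.415$ for
extended formulations.

\subsection{Notations}

Let $n=2N$. Write $\mathcal{U}_N$ for the family of subsets of $[2N]$ of odd
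size, and $\mathcal{M}_N$ for the set of perfect matchings of $K_{2N}$. For a
vertex set $U$, let $U_v\in\{0,1\}$ indicate whether $v\in U$. An edge $e=uv$
is \emph{cut} if $U_u\ne U_v$. Otherwise it is \emph{uncut}, the common value
is its \emph{bit}, and \emph{flipping} $e$ means replacing $U$ by
$U\triangle e$. Let $T(U,M)$ be the set of cut edges of a perfect matching $M$,
and let $k(U,M):=|T(U,M)|$. This number has the parity of $|U|$. A function of
$k$ also denotes the corresponding matrix on $\mathcal{U}_N\times\mathcal{M}_N$.

A \emph{configuration} is a pair $(U,M)\in\mathcal{U}_N\times\mathcal{M}_N$.
For odd $k\le N$, let $Q_k^N$ be the uniform distribution on configurations
with $k$ cut edges. Under $Q_k^N$, the matching $M$ is uniform, $T$ is a
uniform $k$-subset of $M$, and the uncut edges have independent fair bits.

Logarithms are binary unless written $\ln$. Entropy, mutual information, and
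the binary entropy function are denoted by $H$, $I$, and $h$. We write
$x^-:=\max\{-x,0\}$.

\subsection{Problem Formulation}

Let $P_{\mathrm{PM}}(n)$ and $P_{\mathrm{M}}(n)$ be the convex hulls of the
perfect matchings and of all matchings of $K_n$, and let $\xc$ denote extension
complexity. The slack matrix of the odd-set inequalities is
\[
S_N(U,M):=k(U,M)-1,\qquad (U,M)\in\mathcal{U}_N\times\mathcal{M}_N.
\]
The \emph{nonnegative rank} $\rank_+(S)$ is the least number of nonnegative
rank-one matrices that sum to $S$. The \emph{approximate nonnegative rank}
\cite{KMSY} is
\[
\rank_+^{\epsilon}(S):=\min\{\rank_+(S'):\ \|S'-S\|_\infty\le\epsilon\},
\]
where the norm is entrywise. We use Yannakakis's theorem \cite{Yannakakis} in
the following form: any matrix of slacks of valid inequalities for a polytope
$P$, evaluated at points of $P$, has nonnegative rank at most $\xc(P)+1$.

\section{Main Results}

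Let $S_N+\rho$ be the matrix obtained by adding $\rho$ to each entry of $S_N$.
The earlier bounds read as follows.

\begin{thm}[Known Bounds]\label{thm:known}
\cite{Rothvoss,BP,FFGT} For fixed $\rho\in[0,1)$,
\[
2^{\Omega(N)}\le\rank_+(S_N+\rho)\le 2^{N}\mathrm{poly}(N).
\]
\end{thm}

Our main result makes the lower bound explicit.

\begin{thm}[Lower Bound]\label{thm:lower}
For every $\rho\in[0,1)$ and $\lambda\in(1,8/5)$, there is an $\epsilon>0$ such
that
\[
\rank_+^{\epsilon}(S_N+\rho)\ge\lambda^N
\]
for all sufficiently large $N$.
\end{thm}

\begin{cor}[Extension Complexity]\label{cor:xc}
For even $n$,
\[
\xc(P_{\mathrm{PM}}(n))\ge(8/5)^{n/2-o(n)}.
\]
For fixed $\rho\in[0,1)$, the same bound holds for every polytope $P$ with
$P_{\mathrm{M}}(n)\subseteq P\subseteq(1+\rho/n)P_{\mathrm{M}}(n)$.
\end{cor}
\begin{IEEEproof}
The first statement is the case $\rho=0$ of Theorem \ref{thm:lower}. For the
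second, the inequality $\sum_{e\subseteq U}x_e\le(|U|-1+\rho)/2$ is valid for
$P$ whenever $|U|$ is odd. Its slack at a perfect matching $M$ is
$(k(U,M)-1+\rho)/2$.
\end{IEEEproof}

For the upper bound, define
\begin{equation}\label{eq:gamma}
a:=\frac{3^{1/3}-1}{3^{1/3}+1},\qquad q:=\frac{a^2}{1+3a^2},\qquad
\gamma:=1+3h(2q)-2H(1-3q,q,q,q).
\end{equation}
Numerically, $\gamma=0.8249\ldots$ and $2^{\gamma/2}=1.3309\ldots$, whereas
$\log(8/5)=0.6780\ldots$

\begin{thm}[Approximate Factorization]\label{thm:upper}
For all sufficiently large $N$, there is a nonnegative matrix $S'$ with the
same zeros as $S_N$ such that
\[
\|S'-S_N\|_\infty\le2^{-N^{1/6}}\qquad\text{and}\qquad
\rank_+(S')\le2^{(\gamma+o(1))N}.
\]
\end{thm}

Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}, and Theorem
\ref{thm:upper} in Section \ref{sec:upper}. Theorem \ref{thm:upper} does not
produce an extended formulation, since that requires an exact factorization.
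We expect its exponent to be optimal, but we have no proof of this.

\begin{conjecture}
If $\epsilon_N\to0$ and $\epsilon_N\ge2^{-N^{1/6}}$, then
$\rank_+^{\epsilon_N}(S_N)=2^{(\gamma+o(1))N}$.
\end{conjecture}

\section{Discussion}

Both proofs concern representations of the slack in the form
\begin{equation}\label{eq:rep}
k-1=\sum_{j\ge0}G_j\binom kj\tau^{k-j}\quad\text{for all odd }k,
\qquad G_j\ge0.
\end{equation}
For small $j$, the matrix $\binom kj$ has small nonnegative rank, so the cost
lies in the factor $\tau^k$. Such a representation exists for $\tau=1/2$, by
\eqref{eq:identity} below, and this leads to Theorem \ref{thm:upper}. By Lemma
\ref{lem:poly}, none exists for $\tau\in(1/2,1)$. The proof of Theorem
\ref{thm:lower} shows, in dual form, that a factorization with exponentially
fewer than $(2/(1+\tau^2))^N$ terms would produce one. At $\tau=1/2$ this base
equals $8/5$.

Theorem \ref{thm:upper} limits every lower bound that survives entrywise errors
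of inverse polynomial size. One example is the hyperplane separation bound with
a test matrix $W$ whose $\ell_1$-norm on the support of $S_N$ is at most
$\mathrm{poly}(n)\langle W,S_N\rangle$. The test matrix of \cite{Rothvoss} is
of this kind. A proof that $2^{n/2}$ is optimal would have to use the
factorization to a much higher precision.

Corollary \ref{cor:xc} also gives the lower bound $(8/5)^{N-o(N)}$ for the
traveling salesman polytope on $4N$ cities, by a variant of a reduction in
\cite{Yannakakis}. Take two copies of $[2N]$, force the edge between the two
copies of each vertex, and forbid all other edges between the copies. The
resulting face projects onto $P_{\mathrm{PM}}(2N)$.

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

As in \cite{Rothvoss,BP}, which build on \cite{Razborov}, we compare the
weights that a rank-one term gives to different values of $k$, after
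restricting it to a random vertex set of constant size. Signed combinations
over odd $k$ already occur in \cite{Yannakakis}. In \cite{Rothvoss,BP}, the
restricted terms are close to uniform, which requires the exponent to be very
small. Here they may be far from uniform, and we describe their structure
instead.

\subsection{Reduction to Two Propositions}

A \emph{rectangle of size $m$} is a pair $(f,g)$ of nonnegative functions on
$\mathcal{U}_m$ and $\mathcal{M}_m$. For odd $k\le m$, define
\[
\varphi_k(f,g):=\E_{Q_k^m}[f(U)g(M)].
\]
For an edge $e$ of $K_{2m}$, the two \emph{slices} of $f$ at $e$ are the
functions
\[
f_e^0(U'):=f(U'),\qquad f_e^1(U'):=f(U'\cup e)
\]
on the odd subsets $U'$ of $[2m]\setminus e$. The edge $e$ is
\emph{admissible} if its slices are linearly dependent. It is \emph{free} if,
in addition, neither slice is identically zero, so that $f_e^1=r_ef_e^0$ for
some $r_e>0$. The rectangle is \emph{regular} if every matching $M$ with
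$g(M)>0$ consists of admissible edges.

A configuration \emph{occurs} if $f(U)g(M)>0$. For such a configuration, put
\[
A(U,M):=\sum_{U'}\frac{f(U')}{f(U)},\qquad
B(U,M):=\sum_{M'}\frac{g(M')}{g(M)}.
\]
Here $U'$ runs over the sets obtained from $U$ by flipping any collection of
uncut edges of $M$, and $M'$ runs over the matchings with $T(U,M')=T(U,M)$.
Given $\theta>0$, the configuration is \emph{spread} if
\begin{equation}\label{eq:spread}
\bigl||U|-m\bigr|\le m^{2/3}\qquad\text{and}\qquad
A(U,M)B(U,M)\ge(\theta m/\ee)^m.
\end{equation}
Let $\psi_k(f,g)$ be the contribution to $\varphi_k(f,g)$ of the configurations
that occur and are not spread.

\begin{lem}[Test Polynomial]\label{lem:poly}
Let $\tau\in(1/2,1)$ and $\rho\in[0,1)$. There is an odd polynomial
$P(x)=\sum_ka_kx^k$ such that $P^{(j)}(\tau)\ge0$ for all $j\ge0$ and
$\sum_ka_k(k-1+\rho)=-1$.
\end{lem}

\begin{prop}[Localization]\label{prop:loc}
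Fix an odd $K\ge3$, and let $\rho\in[0,1)$, $\epsilon\in(0,1]$, $c_0>0$, and
$0<\theta<2^{1-c_0}$. Suppose that $\rank_+^\epsilon(S_N+\rho)\le2^{c_0N}$ for
infinitely many $N$. Then, for every $\eta>0$ and all sufficiently large $m$,
there is a finite measure $\Lambda$ on regular rectangles of size $m$ such
that, for all odd $k\le K$,
\[
\Bigl|\int\varphi_k\,d\Lambda-(k-1+\rho)\Bigr|\le\epsilon+\eta,\qquad
\int\psi_k\,d\Lambda\le\eta.
\]
\end{prop}

\begin{prop}[Local Inequality]\label{prop:ineq}
Let $\tau\in(1/2,1)$ and $\theta>1+\tau^2$. Let $P(x)=\sum_ka_kx^k$ be an odd
polynomial with $P^{(j)}(\tau)\ge0$ for all $j\ge0$. For every $\eta>0$ and all
sufficiently large $m$, every regular rectangle of size $m$ satisfies
\[
\sum_ka_k\varphi_k\ge-\sum_k|a_k|(\eta\varphi_k+\psi_k).
\]
\end{prop}

These three statements imply the theorem. Put $c_0:=\log\lambda$. Since
$2^{1-c_0}>5/4$, we can choose $\tau\in(1/2,1)$ and $\theta$ with
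$1+\tau^2<\theta<2^{1-c_0}$. Take $P$ from Lemma \ref{lem:poly} and an odd
$K\ge\max\{3,\deg P\}$. Put $\alpha:=\sum_k|a_k|$ and
$\epsilon:=\min\{1,1/(2\alpha)\}$. If the theorem fails for this $\epsilon$,
then Proposition \ref{prop:loc} applies. Integrating Proposition
\ref{prop:ineq} against $\Lambda$ gives
\[
-\alpha\eta(K+2+\eta)\le\sum_ka_k\int\varphi_k\,d\Lambda\le-\tfrac12+\alpha\eta,
\]
which is false for small $\eta$.

We prove the two propositions next. All lemmas are proved in the appendices.

\subsection{Localization}

Let $S'(U,M)=\sum_{w=1}^rf_w(U)g_w(M)$ with $f_w,g_w\ge0$, $r\le2^{c_0N}$, and
$\|S'-(S_N+\rho)\|_\infty\le\epsilon$. Choose $c_1,c_2$ with $c_0<c_1<c_2$ and
$\theta<2^{1-c_2}$. It suffices to prove Proposition \ref{prop:loc} with
$O(\eta)$ in place of $\eta$, where the implied constant depends only on $K$.
The limit $N\to\infty$ is always taken with $m$ fixed.

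\emph{Step 1: The information carried by one edge.}
Let $\sQ_k$ be the following experiment: draw $(U,M)\sim Q_k^N$, and list the
uncut edges of $M$ in a uniformly random order $e_1,e_2,\ldots$ Let $\sQ$ be
the uniform mixture of the $\sQ_k$ over odd $k\le K$. Define a distribution
$\sP$ on $w$ and the outcome by
\[
\sP(w,\cdot):=Z^{-1}f_w(U)g_w(M)\,\sQ(\cdot),\qquad Z:=\E_{\sQ}S'.
\]
The entries of $S'$ with $k\le K$ are at most $K+1$, and those with $k=3$ are
at least $1$. Hence $2/(K+1)\le Z\le K+1$, and an event that does not involve
$w$ has $\sP$-probability at most a constant times its $\sQ$-probability.

Put $J:=N-K$ and $\cF_i:=(w,U,e_1,\ldots,e_i)$. Define
\[
F_i:=2^{-i}\sum_{I\subseteq[i]}f_w\Bigl(U\triangle\bigcup_{j\in I}e_j\Bigr),
\qquad G_i:=\E_{\sQ}[g_w(M)\mid U,e_1,\ldots,e_i]
\]
for $0\le i\le J$, and
\[
x_i:=\log\frac{F_{i-1}}{F_i}+\log\frac{G_i}{G_{i-1}}
\]
for $1\le i\le J$. These are functions of $\cF_i$. The quantities $F_i,G_i$ are
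positive $\sP$-almost surely, and we set $x_i:=0$ where the formula is
undefined. Revealing one input from the front of a list and the other from the
back is the device used for internal information cost in \cite{BBCR}.

The distribution $\sQ$ is invariant under flipping any $e_j$. This gives two
substitution rules for a $\sQ$-expectation of a product.
\begin{enumerate}
\item[(R1)] The factor $f_w(U)$ may be replaced by $F_i$ if the other factors
are invariant under flipping $e_1,\ldots,e_i$.
\item[(R2)] The factor $g_w(M)$ may be replaced by its conditional expectation
given any data that determine the other factors.
\end{enumerate}
By these rules, $\E_{\sP}[F_i/F_{i-1}]\le1$ and $\E_{\sP}[G_{i-1}/G_i]\le1$.
The Cauchy--Schwarz inequality then gives $\E_{\sP}2^{-x_i/2}\le1$. So, for an
absolute constant $C_0$,
\begin{equation}\label{eq:neg}
\E_{\sP}(x_i^-)^2\le C_0.
\end{equation}

Put $\bar f_w:=\E_{\sQ}f_w$, $\bar g_w:=\E_{\sQ}g_w$, and
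$\pi_w:=\E_{\sQ}[f_wg_w]$. Each of the inequalities
\[
F_J\ge\frac{\pi_w}{N\bar g_w},\qquad G_0\ge\frac{\pi_w}{N\bar f_w},\qquad
\pi_w\ge\frac1{Nr},\qquad \pi_w\ge\frac{\bar f_w\bar g_w}{N^2}
\]
fails with $\sP$-probability $O(1/N)$. For the first two, use (R1) and (R2).
For the last two, use $\sP(w)=\pi_w/Z$ and
$\sum_w\bar f_w\bar g_w\le\|S'\|_\infty\le N+1$. We also have
$f_w(U)G_J\le N+1$. Therefore, with $\sP$-probability $1-O(1/N)$,
\begin{equation}\label{eq:total}
\sum_{i=1}^Jx_i=\log\frac{f_w(U)G_J}{F_JG_0}\le\log\bigl((N+1)N^5r\bigr)
\le c_0N+o(N).
\end{equation}

\emph{Step 2: Selecting a block.}
Write $X(i,j)$ for the average of $x_{i+1},\ldots,x_j$. Let $\cJ$ be the set of
integers in $[\sqrt N,N-\sqrt N]$. A position $j\in\cJ$ \emph{passes} if
$X(j-m,j)\le c_1$. This event depends only on $\cF_j$.

We first show that many positions pass. By \eqref{eq:neg} and Markov's
inequality, $\sum_i(x_i^-)^2\le C_1N$ with probability at least $1-\eta/3$,
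where $C_1:=3C_0/\eta$. Assume this and \eqref{eq:total}. In the sum
$\sum_{j\in\cJ}X(j-m,j)$, each $x_i$ has a coefficient in $[0,1]$, and all but
$O(\sqrt N)$ of the coefficients equal $1$. By the Cauchy--Schwarz inequality,
the sum is at most $c_0N+o(N)$. On the other hand, convexity gives
$\sum_j(X(j-m,j)^-)^2\le C_1N$. So if at most $\delta N$ positions pass, the
sum is at least
\[
c_1(|\cJ|-\delta N)-N\sqrt{\delta C_1}.
\]
For a small $\delta>0$ depending only on $\eta,c_0,c_1$, the two bounds are
incompatible when $N$ is large.

Choose $R$ with $(1-\delta)^R\le\eta/3$, and note that $R$ does not depend on
$m$. Draw $R$ independent uniform positions from $\cJ$, and sort them as
$j_1\le\cdots\le j_R$. Let $\Omega_\ell$ be the event that $\ell$ is the first
index for which $j_\ell$ passes. For large $N$,
\begin{equation}\label{eq:pass}
\sP(\Omega_1\cup\cdots\cup\Omega_R)\ge1-\eta.
\end{equation}

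We next show that passing predicts the averages over later blocks. Let $j$ be
uniform in $\cJ$. By \eqref{eq:neg} and \eqref{eq:total}, the expectation of
$|x_j|$ on an event of probability $1-o(1)$ is bounded. Shifting $j$ by one
changes its law by $o(1)$ in total variation. Hence, along a subsequence of
$N$, the finite-dimensional distributions of $(x_{j+i})_i$ converge to those of
a stationary process. By Fatou's lemma, this process is integrable. By the
$L^1$ ergodic theorem, its averages over intervals of length $d$ converge in
$L^1$ to one shift-invariant random variable as $d\to\infty$. Stationarity
makes this convergence uniform in the location of the interval. Consequently,
if $m$ is large, then for every fixed $s\ge1$,
\[
\limsup_{N\to\infty}\sP\bigl(j\text{ passes, and }X(j+s,j+s+d)\ge c_2
\text{ for some }d\in[m-K,m]\bigr)\le\frac{\eta}{2R}.
\]
Let $s$ be uniform in $[\Delta]$ and independent of everything else. If
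$\Delta=\Delta_N\le N^{1/4}$ tends to infinity slowly enough, the probability
above is at most $\eta/R$ for large $N$. A union bound over the $R$ positions
shows that, outside an event of probability $\eta$,
\begin{equation}\label{eq:cheap}
X(j_\ell+s,\,j_\ell+s+m-k)<c_2\qquad\text{on }\Omega_\ell,\text{ for each }\ell.
\end{equation}

\emph{Step 3: The rectangles of size $m$.}
Fix $\ell$, and put $p:=j_\ell+s$ and $d:=m-k$. Let $C$ be the set of $2m$
vertices covered by $T$ and $e_{p+1},\ldots,e_{p+d}$. Identify $C$ with $[2m]$
in increasing order, and let $(U_0,M_0)$ be the restriction of $(U,M)$ to $C$.
Let $O$ be the set of vertices outside $C\cup e_1\cup\cdots\cup e_p$. Define
\[
D:=(\ell,w,j_1,\ldots,j_R,s,e_1,\ldots,e_p,C,U\cap O).
\]

The event $\Omega_\ell$ is a function of $D$ and $U$. Let $f_D(U_0)$ be the
average of $f_w(U)\one_{\Omega_\ell}$ over the bits of $e_1,\ldots,e_p$. Let
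$g_D(M_0)$ be the average of $g_w(M_0\cup\{e_1,\ldots,e_p\}\cup M_1)$ over the
perfect matchings $M_1$ of $O$ that have no cut edge.

These definitions make sense under $\sQ_k$ for every odd $k\le m$. Under
$\sQ_k$, the entries of $D$ other than $\ell$ and $w$ have a probability
$\nu(D)$ that does not depend on $k$. Given these entries, the configuration
$(U_0,M_0)$, the bits of $e_1,\ldots,e_p$, and the matching $M_1$ are
independent. The first has law $Q_k^m$, and the other two are uniform.
Therefore,
\begin{equation}\label{eq:push}
\sum_D\nu(D)\varphi_k(f_D,g_D)
=\sum_{\ell,w}\E_{\sQ_k}[f_w(U)g_w(M)\one_{\Omega_\ell}].
\end{equation}
The same identity holds for $\psi_k$ if the expectation is restricted to the
event that $(U_0,M_0)$ is not spread for $(f_D,g_D)$.

Define a measure $\Lambda_N$ on the compact set of rectangles with
$\|f\|_1=\|g\|_1=1$ as follows. For each $D$ with $f_D,g_D\ne0$, put mass
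$\nu(D)\|f_D\|_1\|g_D\|_1$ on the normalization of $(f_D,g_D)$. The right side
of \eqref{eq:push} is at most $m+1$ for every odd $k\le m$. So the total mass
of $\Lambda_N$ is bounded in terms of $m$. By \eqref{eq:pass}, for odd
$k\le K$,
\begin{equation}\label{eq:mass}
\Bigl|\int\varphi_k\,d\Lambda_N-(k-1+\rho)\Bigr|\le\epsilon+O(\eta).
\end{equation}

\emph{Step 4: Most configurations are spread.}
We bound $A$ and $B$ for $(U_0,M_0)$ and $(f_D,g_D)$ on $\Omega_\ell$. Define
$F_i'$ as $F_i$, but with $f_w\one_{\Omega_\ell}$ in place of $f_w$. Then
$A=2^dF'_{p+d}/F'_p$ and $F'_p\le F_p$. Rule (R1), applied to
$f_w\one_{\Omega_\ell}$, gives $\sP(\Omega_\ell,\,F'_{p+d}<F_{p+d}/m)\le1/m$.
Outside this event,
\begin{equation}\label{eq:A}
A\ge\frac{2^d}{m}\cdot\frac{F_{p+d}}{F_p}.
\end{equation}

Define $G_i^T$ as $G_i$, but conditioning also on $T$. Let
$\bar G:=\E_{\sQ}[g_w(M)\mid U,e_1,\ldots,e_p,T,C]$. Suppose that $d_0$ of the
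uncut edges of $M_0$ have bit $0$ and $d_1$ have bit $1$. Then
\[
B=(2d_0-1)!!\,(2d_1-1)!!\,\frac{\bar G}{G^T_{p+d}}
\ge\Bigl(\frac d\ee\Bigr)^d\frac{\bar G}{G^T_{p+d}},
\]
by $(2i-1)!!\ge(2i/\ee)^i$ and the convexity of $x\ln x$. Rule (R2) gives
$\sP(\bar G<G_p^T/m)\le1/m$.

It remains to remove the conditioning on $T$. By Bayes' rule,
\[
\frac{G_i^T}{G_i}=\frac{\sP(T\mid\cF_i)}{\sQ(T\mid U,e_1,\ldots,e_i)}.
\]
The chain rule gives $\sum_iI(T;e_i\mid\cF_{i-1})\le H(T)=O(\log N)$ under
$\sP$. The position $p$ takes each value with probability $O(R/N)$. So for each
fixed $i\le m$, the mutual information
$I(T;e_{p+1},\ldots,e_{p+i}\mid\cF_p)$, averaged over $p$, tends to zero. By
Pinsker's inequality, $\sP(T\mid\cF_{p+i})/\sP(T\mid\cF_p)\to1$ in probability.
The same argument under $\sQ$ applies to the denominator, and convergence in
$\sQ$-probability implies convergence in $\sP$-probability. Hence, outside an
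event of probability $1/m+o(1)$,
\begin{equation}\label{eq:B}
B\ge\frac1{2m}\Bigl(\frac d\ee\Bigr)^d\frac{G_p}{G_{p+d}}.
\end{equation}

Since $m-K\le d\le m$, inequalities \eqref{eq:cheap}, \eqref{eq:A}, and
\eqref{eq:B} give, for large $m$,
\[
AB\ge\frac1{2m^2}\Bigl(\frac{2^{1-c_2}d}{\ee}\Bigr)^d
\ge\Bigl(\frac{\theta m}{\ee}\Bigr)^m.
\]
By Chebyshev's inequality, the first condition in \eqref{eq:spread} fails with
probability $O(m^{-1/3})$ under $\sQ$, and hence under $\sP$. We sum these
failure probabilities over $\ell\le R$. As $R$ does not depend on $m$, we
obtain, for large $m$ and then large $N$,
\begin{equation}\label{eq:psi}
\int\psi_k\,d\Lambda_N=O(\eta)\qquad\text{for odd }k\le K.
\end{equation}

\emph{Step 5: Regularity in the limit.}
Let $z_e(f):=\|f_e^0\|_1+\|f_e^1\|_1$. Let $I_e(f)$ be the mutual information
between $U'$ and $b$ under the distribution $f_e^b(U')/z_e(f)$, with
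$I_e(f):=0$ if $z_e(f)=0$. The function
\[
\iota(f,g):=\sum_{M_0\in\mathcal{M}_m}\ \sum_{e\in M_0}g(M_0)z_e(f)I_e(f)
\]
is continuous and homogeneous of degree one in each argument. It vanishes
exactly on the regular rectangles. We claim that $\int\iota\,d\Lambda_N\to0$.

Consider an auxiliary experiment. Draw $M$ uniformly, and call $m-1$ uniformly
chosen edges of $M$ special. List the others in a uniformly random order
$e_1,e_2,\ldots$, and give them independent fair bits $b_1,b_2,\ldots$ Let
$U_*$ be a uniform odd subset of the vertices of the special edges. These
choices define $U$. Draw $j_1,\ldots,j_R,s$ as before. Fix $\ell$, put
$p:=j_\ell+s$, and let $C$ be the set covered by the special edges and
$e_{p+1}$. The description in Step 3 applies with the same weights $\nu(D)$.
The only change is that $(M_0,e_{p+1},U_0)$ is now uniform among the triples in
which $e_{p+1}$ is an uncut edge of $M_0$.

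Weight this experiment by $f_w(U)g_w(M)\one_{\Omega_\ell}$. The total mass,
summed over $w$, is at most $m+1$. If it is positive, normalize it. Since
$\Omega_\ell$ does not involve $s$, the variable $s$ remains uniform and
independent of the rest. Let $Y$ consist of $w$, the positions
$j_1,\ldots,j_R$, the matching $M$, and the list $e_1,e_2,\ldots$ Given $s$,
$Y$, and $(b_i)_{i>p+1}$, the law of $(U_*,b_{p+1})$ is proportional to the
slices of $f_D$ at $e_{p+1}$. Therefore, the contribution of this $\ell$ to
$\int\iota\,d\Lambda_N$ is at most a constant depending on $m$ times
\[
\frac1\Delta\sum_{s=1}^{\Delta}
I\bigl(U_*;b_{j_\ell+s+1}\,\big|\,Y,(b_i)_{i>j_\ell+s+1}\bigr)
\le\frac{H(U_*\mid Y)}{\Delta}\le\frac{2m}{\Delta}.
\]
The first inequality is the chain rule. This proves the claim.

Let $\Lambda$ be a weak limit of $\Lambda_N$ along a further subsequence. By
the claim, $\Lambda$ is concentrated on regular rectangles. The function
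$\varphi_k$ is continuous. The function $\psi_k$ is lower semicontinuous,
because the failure of \eqref{eq:spread} is an open condition. So
\eqref{eq:mass} and \eqref{eq:psi} pass to the limit, and Proposition
\ref{prop:loc} follows.

\subsection{The Local Inequality}

Let $(f,g)$ be a regular rectangle of size $m$ with $f\ne0$. Put $K:=\deg P$
and $L:=m^{1/4}$. In this subsection, all estimates refer to $m\to\infty$ and
are uniform over regular rectangles.

\emph{Step 1: The graph of free edges.}
Let $\Gamma$ be the graph on $[2m]$ formed by the free edges. A \emph{move}
flips an uncut edge of $\Gamma$. Moves preserve the support of $f$ and divide
it into equivalence classes, which we call \emph{fibers}. A fiber is a product
of equivalence classes, one for each component of $\Gamma$. These classes are
described by the next lemma.

\begin{lem}[Moves]\label{lem:moves}
Call two vertex sets of a connected graph equivalent if one can be obtained
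from the other by a sequence of flips of uncut edges.
\begin{enumerate}
\item Suppose that the graph is bipartite with sides $X$ and $Y$, and call the
elements of $(U\cap X)\cup(Y\setminus U)$ the \emph{particles} of $U$. Then two
sets are equivalent if and only if they have equally many particles.
\item If the graph is not bipartite, then two sets are equivalent if and only
if their sizes have the same parity.
\end{enumerate}
\end{lem}

A nonbipartite component of $\Gamma$ with more than $m$ vertices is called the
\emph{giant} and is denoted by $V$. There is at most one. If it exists, take a
spanning tree of $V$ and one more free edge that closes an odd cycle. The
equations $y_uy_v=r_{uv}$ on these edges have a positive solution
$(y_v)_{v\in V}$. The function $f(U)/\prod_{v\in U\cap V}y_v$ is invariant
under moves along these edges. By Lemma \ref{lem:moves}, there is thus a
function $f_0\ge0$ such that
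\begin{equation}\label{eq:product}
f(U)=f_0(U\setminus V)\prod_{v\in U\cap V}y_v\qquad\text{for all odd }U.
\end{equation}

\emph{Step 2: Good configurations.}
For a configuration $(U,M)$ and an edge $e=uv$ of $M$, define
\[
t_e:=\begin{cases}
(y_u+y_v)/(1+y_uy_v), & u,v\in V,\\
y_u^{\,1-2U_v}, & u\in V,\ v\notin V,\\
0, & u,v\notin V.
\end{cases}
\]
The configuration is \emph{good} if the giant exists and
$\sum_{e\in M}\min\{t_e,L\}\ge\tau m$. This property depends only on $M$ and
$U\setminus V$.

Fix $M$ and $U\setminus V$, and sum $f(U)z^{k(U,M)}$ over the choices of
$U\cap V$ that make $U$ odd. Recall that $k(U,M)$ has the parity of $|U|$. By
\eqref{eq:product}, the sum is a nonnegative multiple of the odd part of
$z^j\prod_{e\in M}(1+t_ez)$, where $j$ is the number of cut edges of $M$
disjoint from $V$.

\begin{lem}[Positivity]\label{lem:poisson}
Let $j\ge0$, and let $t_1,\ldots,t_m\ge0$ satisfy
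$\sum_i\min\{t_i,L\}\ge\tau m$. Write
$z^j\prod_i(1+t_iz)=\sum_k c_kz^k$. Then, uniformly in $j$ and the $t_i$,
\[
\sum_{k\le K}a_k\frac{c_k}{\binom mk}\ge
-o(1)\sum_{k\le K}|a_k|\frac{c_k}{\binom mk}.
\]
\end{lem}

Each $M$ has $2^m\binom mk$ sets $U$ with $k$ cut edges. So by Lemma
\ref{lem:poisson}, the good configurations contribute at least
$-o(1)\sum_k|a_k|\varphi_k$ to $\sum_ka_k\varphi_k$. It remains to prove that,
for each odd $k\le K$, the other configurations contribute at most
$\psi_k+o(1)\varphi_k$ to $\varphi_k$.

\emph{Step 3: Quiet sets.}
Fix an odd $k\le K$ with $\varphi_k>0$. Let $\mu$ be the distribution
proportional to $f(U)g(M)$ on the configurations with $k$ cut edges. Let $\cT$
consist of $T(U,M)$ and the values of $U$ at the endpoints of the cut edges.
Given $(M,\cT)$, the bits of the free uncut edges $e\in M$ are independent,
with odds $r_e$. Every other uncut edge of $M$ has a zero slice, by regularity,
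so its bit is determined. In particular, $(M,\cT)$ determines the fiber of $U$.
It also determines whether $(U,M)$ is good, because no edge leaving $V$ is
free.

For $v\in V$, put $\xi_v:=\min\{y_v^{\,1-2U_v},L\}$. Call $U$ \emph{quiet} if
there is no giant or if
\[
\sum_{v\in V}\xi_v\le2\tau m+m^{7/8}.
\]
Condition on $(M,\cT)$. An uncut edge $e=uv\subseteq V$ contributes at most
$2L$ to this sum, and its expected contribution is also at most
\[
\frac{(y_u+y_v)+y_uy_v(y_u^{-1}+y_v^{-1})}{1+y_uy_v}=2t_e.
\]
An uncut edge with one endpoint in $V$ contributes $\min\{t_e,L\}$, and the cut
edges contribute at most $2KL$ in total. So if the configuration is not good,
the sum has conditional mean at most $2\tau m+2KL$ and conditional variance at
most $4mL^2$. By Chebyshev's inequality,
\[
\mu(\text{not good and not quiet})=o(1).
\]

Let $\cB$ be the set of spread configurations in which $U$ is quiet. It now
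suffices to prove that $\mu(\cB)<1/m$ for large $m$. Suppose otherwise, and let
$(U,M)\sim\mu(\cdot\mid\cB)$ from here on.

\emph{Step 4: A lower bound on the entropy.}
By definition, $\mu(U\mid M,\cT)=1/A$ and $\mu(M\mid U,\cT)=1/B$. For any
function $Y$ of the configuration, $\E[1/\mu(\cB\mid Y)]\le1/\mu(\cB)$. Hence
$\E\log\mu(\cB\mid Y)\ge-\log m$ by Jensen's inequality. Together with
\eqref{eq:spread}, this yields
\[
H(U\mid M,\cT)+H(M\mid U,\cT)\ge m\log(\theta m/\ee)-2\log m.
\]
The fiber $\Phi$ is a function of $U$ and also a function of $(M,\cT)$. So
conditioning on $\Phi$ changes neither term.

We next apply correlation rounding, as in \cite{RT}. Let $v_1,v_2,\ldots$ be
independent uniform vertices. For each vertex $u$, the chain rule gives
\[
\sum_{i\le\lceil\sqrt m\rceil}
I(U_u;U_{v_i}\mid\cT,\Phi,U_{v_1},\ldots,U_{v_{i-1}})\le1.
\]
Hence there is a fixed set $V_0$ of at most $\sqrt m$ vertices such that, with
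$W:=(\cT,\Phi,U\cap V_0)$,
\begin{equation}\label{eq:round}
\frac1{(2m)^2}\sum_{u,v}I(U_u;U_v\mid W)\le m^{-1/2}.
\end{equation}
Conditioning on $U\cap V_0$ costs at most $\sqrt m$ bits. Thus
\begin{equation}\label{eq:Hlow}
H(U\mid M,W)+H(M\mid U,W)\ge m\log(\theta m/\ee)-o(m).
\end{equation}

\emph{Step 5: An upper bound on the entropy.}
Define the following functions of $W$:
\[
\zeta_v:=\Pr(U_v=1\mid W),\qquad\bar\zeta_v:=1-\zeta_v,\qquad
\beta_v:=\sqrt{\zeta_v\bar\zeta_v}.
\]
Put $\delta:=m^{-1/16}$, and let $s_v$ be the point of $[\delta,1/\delta]$
nearest to $\sqrt{\zeta_v/\bar\zeta_v}\in[0,\infty]$. Then
\begin{equation}\label{eq:clip}
\bar\zeta_vs_v\le\beta_v+\delta,\qquad\zeta_v/s_v\le\beta_v+\delta.
\end{equation}
Let $d:=m-k$. For distinct vertices $u,v$ among the $2d$ vertices not covered
by $T$, define
\[
\kappa_{uv}:=\begin{cases}
1+(s_us_v)^{1-2U_u}, & uv\text{ is uncut and free},\\
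1, & uv\text{ is uncut, admissible, and not free},\\
0, & \text{otherwise}.
\end{cases}
\]
These weights depend on $(U,W)$ and are at most $\kappa_*:=1+m^{1/8}$.

For a free edge, the values of $1/\kappa_{uv}$ for the two bits sum to $1$. The
bits of the other uncut edges of $M$ are determined. So Gibbs' inequality gives
$H(U\mid M,W)\le\E\log\prod_{e\in M\setminus T}\kappa_e$. Applying Gibbs'
inequality again, now to $M$ given $(U,W)$, we obtain
\[
H(U\mid M,W)+H(M\mid U,W)\le\E\log\sum_{M'}\prod_{e\in M'}\kappa_e,
\]
where $M'$ runs over the perfect matchings of the $2d$ vertices.

\begin{lem}[Weighted Matchings]\label{lem:haf}
Give the edges of $K_{2d}$ weights $\kappa_e\in[0,\kappa_*]$, and let
$\bar\kappa:=\frac1{2d}\sum_{u\ne v}\kappa_{uv}$, where the sum is over ordered
pairs. Then
\[
\sum_{M'\in\mathcal{M}_d}\prod_{e\in M'}\kappa_e\le
\Bigl(\frac{\bar\kappa+\kappa_*(3+\ln2d)}{\ee}\Bigr)^d.
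\]
\end{lem}

By this lemma and Jensen's inequality,
\begin{equation}\label{eq:Hup}
H(U\mid M,W)+H(M\mid U,W)\le d\log\frac{\E\bar\kappa+o(m)}{\ee}.
\end{equation}

To estimate $\E\bar\kappa$, replace the conditional law of each $(U_u,U_v)$
given $W$ by the product of its marginals. By \eqref{eq:round} and Pinsker's
inequality, this changes $\E\sum_{u\ne v}\kappa_{uv}$ by
$O(\kappa_*m^{7/4})=o(m^2)$. Put
\[
\chi_{uv}:=\begin{cases}
1, & uv\text{ is free},\\
0, & uv\text{ is admissible and not free},\\
-1, & uv\text{ is not admissible}.
\end{cases}
\]
Under the product law, the mean of $\kappa_{uv}$ is at most
\[
\zeta_u\zeta_v+\bar\zeta_u\bar\zeta_v+2\chi_{uv}\beta_u\beta_v+O(\delta).
\]
For $\chi_{uv}=1$ this follows from \eqref{eq:clip}, and for $\chi_{uv}=0$ it
is immediate. For $\chi_{uv}=-1$ it follows from
$\zeta_u\zeta_v+\bar\zeta_u\bar\zeta_v\ge2\beta_u\beta_v$. By the first
condition in \eqref{eq:spread}, both $\sum_v\zeta_v$ and $\sum_v\bar\zeta_v$
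equal $m+o(m)$. Also, $\beta_v=0$ on the vertices covered by $T$. Therefore,
\begin{equation}\label{eq:kappa}
2d\,\E\bar\kappa\le2m^2+2\,\E\sum_{u\ne v}\chi_{uv}\beta_u\beta_v+o(m^2),
\end{equation}
where $u$ and $v$ now range over $[2m]$.

\emph{Step 6: The quadratic form.}
We claim that, for every value of $W$,
\begin{equation}\label{eq:form}
\sum_{u\ne v}\chi_{uv}\beta_u\beta_v\le(\tau^2+o(1))m^2.
\end{equation}
For a vertex set $X$, write $\beta(X):=\sum_{v\in X}\beta_v$. The positive
terms of \eqref{eq:form} lie within components of $\Gamma$. Recall that $W$
fixes the fiber.

First, let $C$ be a bipartite component with sides $X,Y$, and let $i$ be its
number of particles in this fiber. If $i\le1$ or $i\ge|C|-1$, then
$\sum_{v\in C}\beta_v^2\le1$. In this case the terms within $C$ sum to at most
$\beta(C)^2\le|C|$. Otherwise, Lemma \ref{lem:moves} shows that two vertices on
the same side are both particles for some set in the fiber, and neither is a
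particle for another. So both slices at the edge joining them are nonzero.
This edge is not free, and hence it is not admissible. The terms within $C$
then sum to at most
\[
2\beta(X)\beta(Y)-\beta(X)^2-\beta(Y)^2+\sum_{v\in C}\beta_v^2\le|C|.
\]
Thus all bipartite components together contribute at most $2m$.

Next, let $C_1,C_2,\ldots$ be the nonbipartite components. By Lemma
\ref{lem:moves}, two vertices in different $C_i$ take all four pairs of values
in the fiber. As before, the edge joining them is not admissible. So the terms
with both vertices in nonbipartite components sum to at most
\[
\sum_i\beta(C_i)^2-\sum_{i\ne j}\beta(C_i)\beta(C_j)
=\sum_i\beta(C_i)\Bigl(2\beta(C_i)-\sum_j\beta(C_j)\Bigr)
\le\max_i\beta(C_i)^2.
\]
The last step holds because at most one summand is positive.

It remains to bound $\beta(C_i)$. If $C_i$ is not the giant, then
$\beta(C_i)\le|C_i|/2\le\tau m$. For $v$ in the giant, we have
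\[
2\beta_v\le\E[\xi_v\mid W]+1/L.
\]
Indeed, if $1/L\le y_v\le L$, then
$\E[\xi_v\mid W]=\bar\zeta_vy_v+\zeta_v/y_v\ge2\beta_v$. If $y_v>L$, then
$\E[\xi_v\mid W]+1/L\ge\bar\zeta_vL+1/L\ge2\beta_v$. The case $y_v<1/L$ is
symmetric. Since $U$ is always quiet, summing over $v\in V$ gives
$\beta(V)\le\tau m+o(m)$. This proves \eqref{eq:form}.

By \eqref{eq:kappa} and \eqref{eq:form}, $\E\bar\kappa\le(1+\tau^2+o(1))m$.
Since $\theta>1+\tau^2$ and $d\le m$, the bounds \eqref{eq:Hlow} and
\eqref{eq:Hup} contradict each other for large $m$. So $\mu(\cB)<1/m$, and
Proposition \ref{prop:ineq} follows.

\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

\subsection{Approximating the Matrix $2^{-k}$}

\begin{prop}\label{prop:kernel}
For every $\gamma'>\gamma$, there is a $c>0$ such that, for all large $N$, the
matrix $2^{-k}$ is within $2^{-cN}$ entrywise of a matrix of nonnegative rank
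at most $2^{\gamma'N}$.
\end{prop}

We write $2^{-k}$ as a sum over noisy copies of $U$, as in Wyner's
decomposition of a binary symmetric source \cite{Wyner}. We then merge terms by
random binning \cite{SW} and sample the merged terms, as in \cite{KMSY}. The
merging step is close to the compression of Kerenidis et al.\ \cite{KLLRX}.

\begin{IEEEproof}[Proof of Proposition \ref{prop:kernel}]
Let $a$ and $q$ be as in \eqref{eq:gamma}. Then $3a+a^3=(1+3a^2)/2$. Summing
over all $w\subseteq[n]$, one edge of $M$ at a time, gives
\begin{equation}\label{eq:sumw}
\sum_wa^{|U\triangle w|}a^{k(w,M)}=(1+3a^2)^{N-k}(3a+a^3)^k=(1+3a^2)^N2^{-k}.
\end{equation}
Under the distribution on $w$ proportional to the summand, the edges of $M$
behave independently. On an uncut edge, $w$ agrees with $U$ with probability
$1-3q$, and each of the other three patterns has probability $q$. So this edge
contributes $4q$ to the mean of $|U\triangle w|$ and $2q$ to the mean of
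$k(w,M)$.

For a small $\delta>0$, define the $[0,1]$-valued functions
\begin{align*}
f_w(U)&:=a^{|U\triangle w|-(2q-\delta)n}\,
\one\bigl\{\bigl||U\triangle w|-2qn\bigr|\le\delta n\bigr\},\\
g_w(M)&:=a^{k(w,M)-(2q-\delta)N}\,\one\bigl\{|k(w,M)-2qN|\le\delta N\bigr\}.
\end{align*}
Let $w$ be uniform, and put
\[
Z:=2^n(1+3a^2)^{-N}a^{3(2q-\delta)N},\qquad E_0(U,M):=Z\,\E_w[f_w(U)g_w(M)].
\]
By \eqref{eq:sumw}, $0\le E_0\le2^{-k}$. If $k\le\delta N/2$, then Hoeffding's
inequality gives $E_0\ge(1-2^{-\Omega(N)})2^{-k}$. For larger $k$, both
matrices are exponentially small. Hence
$\|E_0-2^{-k}\|_\infty\le2^{-\Omega(N)}$, with a constant depending on
$\delta$.

Write $h_1:=h(2q)=0.326\ldots$ and $h_2:=H(1-3q,q,q,q)=0.576\ldots$, and note
that $h_2=\log(1+3a^2)-6q\log a$. The means $\mu_1:=\E_wf_w(U)$ and
$\mu_2:=\E_wg_w(M)$ do not depend on $U$ or $M$. The standard estimates for
binomial coefficients give
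\[
Z=2^{N(2-h_2+O(\delta))},\qquad\mu_1=2^{-N(2-2h_1+O(\delta))},\qquad
\mu_2=2^{-N(1-h_1+O(\delta))}.
\]
Choose the bin size
\[
b:=\Bigl\lfloor\frac{2^{-\delta N}}{Z\mu_1\mu_2}\Bigr\rfloor
=2^{N(1+h_2-3h_1+O(\delta))}.
\]
We have $0<1+h_2-3h_1<1-h_1$. So for small $\delta$ and large $N$, it holds
that $b\ge1$, $b\mu_1\le1$, and $b\mu_2\le1$.

Draw $w_1,\ldots,w_b$ independently and uniformly, and put $F:=\sum_if_{w_i}$
and $G:=\sum_ig_{w_i}$. Then
\[
\frac Zb\,\E[F(U)G(M)]=E_0(U,M)+Z(b-1)\mu_1\mu_2,
\]
and the last term is at most $2^{-\delta N}$. Since $\E\,\ee^{F(U)}\le\ee^2$,
we have $\Pr(F(U)>N^2)\le\ee^{2-N^2}$, and likewise for $G(M)$. It follows that
the random rank-one matrix
\[
\frac Zb\min\{F(U),N^2\}\min\{G(M),N^2\}
\]
has mean within $2^{-\Omega(N)}$ of $2^{-k}$. Its entries lie in $[0,N^4Z/b]$
and have means at most $1$.

Average $r:=\lceil2^{3\delta N}Z/b\rceil$ independent copies of this matrix. By
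Bernstein's inequality, a given entry deviates from its mean by more than
$2^{-\delta N}$ with probability $\exp(-\Omega(2^{\delta N}/N^4))$. There are
only $2^{O(N\log N)}$ entries, so some outcome has no such deviation. Finally,
$r=2^{N(1+3h_1-2h_2+O(\delta))}=2^{N(\gamma+O(\delta))}$.
\end{IEEEproof}

\subsection{From $2^{-k}$ to the Slack Matrix}

Put $c_j:=2j-1+(-1)^j$, so that $c_0=c_1=0$ and $c_j>0$ for $j\ge2$. The
binomial theorem gives, for $k\ge1$,
\begin{equation}\label{eq:identity}
k-1=2^{-k}\sum_{j\ge2}c_j\binom kj.
\end{equation}
We use this identity for small $k$. For large $k$, a cut edge can be found by
sampling edges of $M$, and the slack is cheap to compute once a cut edge is
known, as observed in \cite{FFGT}.

Let $\ell:=\lceil N^{2/3}\rceil$ and $\Theta:=(1-k/N)^\ell$. Let $E$ be the
approximation of $2^{-k}$ from Proposition \ref{prop:kernel}. With entrywise
products, define
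\[
S':=\frac2N\binom k2\sum_{i=0}^{\ell-1}\Bigl(1-\frac kN\Bigr)^i
+\Theta\,E\sum_{2\le j\le\sqrt N}c_j\binom kj.
\]
The matrix $N-k$ is the sum over edges $e$ of
$\one\{e\text{ is uncut}\}\one\{e\in M\}$, so its nonnegative rank is at most
$n^2$. Summing over sets of $j$ edges shows in the same way that
$\rank_+\binom kj\le n^{2j}$. Nonnegative rank is subadditive, and it is
submultiplicative under entrywise products. Hence
$\rank_+(S')\le2^{\gamma'N+o(N)}$.

The first term of $S'$ equals $(k-1)(1-\Theta)$. Replacing $E$ by $2^{-k}$
changes the second term by at most $2^{-cN+o(N)}$. After this replacement,
\eqref{eq:identity} shows that the second term equals $(k-1)\Theta$ for
$k\le\sqrt N$. For $k>\sqrt N$, it lies between $0$ and
$(k-1)\Theta\le N\ee^{-N^{1/6}}$. Thus $\|S'-S_N\|_\infty\le2^{-N^{1/6}}$ for
large $N$. Both terms of $S'$ vanish at $k=1$, and the error bound makes $S'$
positive elsewhere. Since $\gamma'>\gamma$ is arbitrary, the theorem follows.

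\appendices

\section{Proof of Lemma \ref{lem:poly}}

Suppose that no such polynomial exists. Note that
$P^{(j)}(\tau)/j!=\sum_ka_k\binom kj\tau^{k-j}$. By Farkas' lemma, for every
odd $K$ there are $G_0,\ldots,G_K\ge0$ such that
\begin{equation}\label{eq:G}
\sum_jG_j\binom kj\tau^{k-j}=k-1+\rho
\end{equation}
for all odd $k\le K$. Taking $k\in\{j,j+1\}$ bounds $G_j$ independently of $K$.
A diagonal argument then gives one sequence $G_j\ge0$ that satisfies
\eqref{eq:G} for all odd $k$.

Let $k$ be the least odd integer with $k\ge j/(1-\tau)$. By Stirling's formula,
$\binom kj(1-\tau)^j\tau^{k-j}\ge1/\mathrm{poly}(j)$. So \eqref{eq:G} gives
$G_j\le\mathrm{poly}(j)(1-\tau)^j$. Let
$\mathbb{D}:=\{x\in\mathbb{C}:|x-\tau|\le1-\tau\}$, a disc that contains $1$.
The function
\[
\Psi(x):=\sum_{j\ge0}\frac{G_j}{(x-\tau)^{j+1}}-\frac1{(x-1)^2}
+\frac{1-\rho}{x-1}
\]
is holomorphic outside $\mathbb{D}$ and vanishes at infinity. Its expansion at
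infinity is
\[
\Psi(x)=\sum_{k\ge0}\Bigl(\sum_jG_j\binom kj\tau^{k-j}-(k-1+\rho)\Bigr)x^{-k-1}.
\]
By \eqref{eq:G}, only even $k$ contribute. So $\Psi(x)=-\Psi(-x)$ for large
$|x|$.

Since $\tau>1/2$, the discs $\mathbb{D}$ and $-\mathbb{D}$ are disjoint. The
functions $\Psi(x)$ and $-\Psi(-x)$ agree on the complement of their union,
which is connected. At least one of the two is holomorphic at each point of the
plane. Together they define an entire function that vanishes at infinity, so
$\Psi=0$ by Liouville's theorem. But the coefficient of $x^{-1}$ in $\Psi$ is
$G_0+1-\rho>0$, a contradiction.

\section{Proof of Lemma \ref{lem:moves}}

In a bipartite graph, an edge is uncut if and only if exactly one of its
endpoints is a particle. Flipping the edge moves this particle to the other
endpoint. The transpositions along the edges of a connected graph generate the
symmetric group, so Statement 1 follows.

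For Statement 2, flips preserve the parity of $|U|$. Conversely, define
particles by using a spanning tree, and choose an edge $uv$ within one side of
the tree. If there are at least two particles, Statement 1 lets us move two of
them to $u$ and $v$, and flipping $uv$ removes them. So every set is equivalent
to one with zero or one particle. By Statement 1, there are at most two
classes, and these must be the two parity classes.

\section{Proof of Lemma \ref{lem:poisson}}

Choose $s_i\in[0,\min\{t_i,L\}]$ with $\sum_is_i=\tau m$. Expanding
$1+t_iz=(1+s_iz)+(t_i-s_i)z$ writes the given polynomial as a nonnegative
combination of the polynomials
\[
z^l\prod_{i\notin I}(1+s_iz),\qquad I\subseteq[m],\quad l=j+|I|.
\]
Both sides of the desired inequality are linear in the coefficients $c_k$. So
it suffices to treat one of these polynomials, and we may assume $l\le K$.

For $d\le K$, the coefficient of $z^d$ in the product lies between
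$(\tau m-2KL)^d/d!$ and $(\tau m)^d/d!$. Hence, for $k\le K$,
\[
\frac{c_k}{\binom mk}=(1+o(1))\,\frac{l!}{m^l}\binom kl\tau^{k-l}.
\]
The main terms, weighted by $a_k$, sum to $m^{-l}P^{(l)}(\tau)\ge0$. The error
terms sum to at most $o(1)\sum_{k\le K}|a_k|c_k/\binom mk$ in absolute value.

\section{Proof of Lemma \ref{lem:haf}}

Regard $\kappa$ as a symmetric matrix with zero diagonal. As in \cite{AF}, the
union of an ordered pair of perfect matchings consists of even cycles, where a
common edge counts as a cycle of length two. Orient each cycle so that it
leaves its least vertex along the first matching. This is a weight-preserving
injection into the permutations. So the square of the sum in the lemma is at
most the permanent of $\kappa$.

Br\'egman's theorem \cite{Bregman} states that a $0/1$ matrix with positive row
sums $d_u$ has permanent at most $\prod_u(d_u!)^{1/d_u}$. Let $R_u$ be the sum
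of row $u$ of $\kappa$, which we may assume is positive. Put
$d_u:=\lceil R_u/\kappa_*\rceil\le2d$. Row $u$ of $\kappa/\kappa_*$ is
dominated by a convex combination of $0/1$ vectors with $d_u$ ones. The
permanent is monotone and linear in each row. Moreover,
$j!\le\ee\sqrt j\,(j/\ee)^j$ implies $(j!)^{1/j}\le(j+2+\ln j)/\ee$. Therefore,
\[
\mathrm{per}(\kappa)\le\prod_u\kappa_*(d_u!)^{1/d_u}
\le\prod_u\frac{R_u+\kappa_*(3+\ln2d)}{\ee}.
\]
The arithmetic--geometric mean inequality completes the proof.

\begin{thebibliography}{99}

\bibitem{Edmonds} J. Edmonds. Maximum matching and a polyhedron with
$0,1$-vertices. \emph{J. Res. Nat. Bur. Standards}, 69B:125--130, 1965.

\bibitem{Yannakakis} M. Yannakakis. Expressing combinatorial optimization
problems by linear programs. \emph{J. Comput. System Sci.}, 43(3):441--466,
1991.

\bibitem{Rothvoss} T. Rothvoss. The matching polytope has exponential extension
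complexity. \emph{J. ACM}, 64(6), 2017. arXiv:1311.2369.

\bibitem{Wyner} A. D. Wyner. The common information of two dependent random
variables. \emph{IEEE Trans. Inf. Theory}, 21(2):163--179, 1975.

\bibitem{BP} G. Braun and S. Pokutta. The matching problem has no fully
polynomial size linear programming relaxation schemes. \emph{IEEE Trans. Inf.
Theory}, 61(10), 2015. arXiv:1403.6710.

\bibitem{Sinha} M. Sinha. Lower bounds for approximating the matching polytope.
In \emph{Proc. SODA}, 2018. arXiv:1711.10145.

\bibitem{OpenAI} OpenAI. Exponential PSD rank of positively shifted matching
matrices. Preprint, github.com/openai/math, October 2026.

\bibitem{FFGT} Y. Faenza, S. Fiorini, R. Grappe, and H. R. Tiwary. Extended
formulations, nonnegative factorizations, and randomized communication
protocols. \emph{Math. Program.}, 153, 2015. arXiv:1105.4127.

\bibitem{KPT} V. Kaibel, K. Pashkovich, and D. O. Theis. Symmetry matters for
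the sizes of extended formulations. In \emph{Proc. IPCO}, 2010.

\bibitem{Szusterman} M. Szusterman. Markovian protocols and an upper bound on
the extension complexity of the matching polytope. arXiv:2602.11382, 2026.

\bibitem{KW} V. Kaibel and S. Weltge. A short proof that the extension
complexity of the correlation polytope grows exponentially. \emph{Discrete
Comput. Geom.}, 53, 2015.

\bibitem{KMSY} G. Kol, S. Moran, A. Shpilka, and A. Yehudayoff. Approximate
nonnegative rank is equivalent to the smooth rectangle bound. In \emph{Proc.
ICALP}, 2014.

\bibitem{Razborov} A. A. Razborov. On the distributional complexity of
disjointness. \emph{Theoret. Comput. Sci.}, 106(2):385--390, 1992.

\bibitem{BBCR} B. Barak, M. Braverman, X. Chen, and A. Rao. How to compress
interactive communication. \emph{SIAM J. Comput.}, 42(3), 2013.

\bibitem{RT} P. Raghavendra and N. Tan. Approximating CSPs with global
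cardinality constraints using SDP hierarchies. In \emph{Proc. SODA}, 2012.

\bibitem{SW} D. Slepian and J. K. Wolf. Noiseless coding of correlated
information sources. \emph{IEEE Trans. Inf. Theory}, 19(4):471--480, 1973.

\bibitem{KLLRX} I. Kerenidis, S. Laplante, V. Lerays, J. Roland, and D. Xiao.
Lower bounds on information complexity via zero-communication protocols and
applications. In \emph{Proc. FOCS}, 2012. arXiv:1204.1505.

\bibitem{AF} N. Alon and S. Friedland. The maximum number of perfect matchings
in graphs with a given degree sequence. \emph{Electron. J. Combin.}, 15:N13,
2008.

\bibitem{Bregman} L. M. Br\'egman. Some properties of nonnegative matrices and
their permanents. \emph{Soviet Math. Dokl.}, 14:945--949, 1973.

\end{thebibliography}
\end{document}
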